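# Symplectic embeddings of four-dimensional ellipsoids into non-integral polydiscs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_b(a)$ be the infimum of those $\lambda$ for which the ellipsoid $E(1,a)$ symplectically embeds into the polydisc $P(\lambda,\lambda b)$. Cristofaro-Gardiner, Frenkel and Schlenk computed $c_b$ for integers $b\ge2$ and conjectured a formula for real $b\ge2$, to which Usher found counterexamples. We compute $c_b(a)$ for all real $b\ge2$ and $a\ge1$ outside an explicit sequence of rectangles of finite total area. This gives the entire function $c_b$ unless $n-\frac3{n+1}<b<n$ for an integer $n$. We deduce exactly for which $b$ the conjecture holds; these $b$ form a set of density one. The same proof solves the problem $E(1,a)\hookrightarrow E(\lambda,K\lambda)$ for all odd $K\ge5$.

## 1. Introduction and result

### 1.1. Introduction

Let $E(u,v)$ and $P(u,v)$ be the open ellipsoid and polydisc in standard $\mathbb R^4$ with area parameters $u,v$. For $a,b\ge1$ put
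$$c_b(a)=\inf\{\lambda>0\mid E(1,a)\text{ symplectically embeds into }P(\lambda,\lambda b)\}.$$
This function is at least the volume constraint $\sqrt{a/2b}$. After McDuff and Schlenk [MS] had treated embeddings into a ball, $c_b$ was computed for $b=1$ by Frenkel and Müller [FM], for $b=\frac{13}2$ by Burkhart, Panescu and Timmons [BPT], and for all integers $b\ge2$ by Cristofaro-Gardiner, Frenkel and Schlenk [CFS].

Every exceptional class $E=(d,e;\mathbf m)$ gives a lower bound
$$\mu_b(E)(a)=\frac{\langle\mathbf m,W(a,1)\rangle}{d+be}$$
for $c_b(a)$; the notation is recalled in §2. Let $f_b$ be the maximum of the volume constraint and the bounds given by
$$E_0=(1,0;1),\qquad E_n=(n,1;1^{\times(2n+1)}),\qquad F_n=\big(n(n+1),n+1;\,n+1,n^{\times(2n+3)}\big),\qquad n\ge1 .$$
The main theorem of [CFS] states that $c_b=f_b$ for integers $b\ge2$. Their Conjecture 1.5 predicts the same for all real $b\ge2$.

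Usher [U] disproved the conjecture by finding an infinite staircase for $b=\sqrt{n^2-1}$. He also computed $c_b$ on $[1,3+2\sqrt2]$ for all $b$. Jin and Lee [JL] determined, for $b>2$, the point from which on $c_b$ equals the volume constraint. Further staircases and optimal embeddings are constructed in [FHM+, Ma], and the infinite staircases of the one-point blow-ups of $\mathbb CP^2$ are classified in [MPW]. To our knowledge, $\frac{13}2$ is the only non-integral $b$ for which the whole function $c_b$ was known.

### 1.2. Result

For $n\ge3$ put $N=2n+2$. Let $\delta_3=0.749$ and $\delta_n=\frac3{n+1}$ for $n>3$, and define the rectangle
$$R_n=\Big\{(a,b)\ \Big|\ n-\delta_n<b<n,\quad 0<a-N<\frac{(1+\delta_n)^2}{2(n-\delta_n)}\Big\}.$$
Its area is $O(n^{-2})$.

We need two families of functions on $[2n+1,2n+3]$. For an integer $r\ge 0$ with $N+r$ odd, put
$$h_{n,r}(a)=\frac{(e-1)\min(a,N)+\min\big(r(a-N)_+,\,1\big)}{d+be},\qquad e=n+\frac{r+1}2,\quad d=(n+1)(e-2)+1 .$$
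Next let $d_0=0$, $d_1=1$, $d_{j+1}=(n-1)d_j-d_{j-1}+1$, and put
$$g_{n,j}(a)=\frac{\Sigma_j-\lfloor\Sigma_j/N\rfloor\,(N-a)_+}{d_j+b\,d_{j-1}},\qquad\Sigma_j=2d_j+2d_{j-1}-1 .$$

**Theorem 1.1.** *Let $b\ge2$ be real and let $n$ be an integer.*

(i) *If $n\le b<n+1$ and $a\in[1,2n+3]$, then*
$$c_b(a)=\max\Big\{1,\ \frac{\min(a,2n+1)}{n+b},\ \frac a{n+1+b}\Big\}.$$

(ii) *If $n>b$, $a\in[2n+1,2n+3]$ and $(a,b)\notin R_n$, then*
$$c_b(a)=\max\Big\{\sqrt{\frac a{2b}},\ \frac{2n+1}{n+b},\ \frac a{n+1+b},\ \max_{r\le2n-1}h_{n,r}(a),\ \sup_{j\ge3}g_{n,j}(a)\Big\}.$$

To describe the range of validity of the conjecture, define, with $i$ running over integers,
$$\varepsilon_n=\max_{1\le i\le\sqrt{2n}}\ \frac{i-1+\rho_i}{2n+2-2i-\frac i{2n+1}-\rho_i},\qquad \rho_i=\sqrt{(2n+1-2i)\Big(1-\frac{(2n+2)\,i^2}{(2n+1)^2}\Big)} .$$

**Theorem 1.2.** *Let $b\ge2$ be real. Then $c_b=f_b$ on $[1,\infty)$ if and only if $b\in[n-1,\,n-\varepsilon_n]$ for some integer $n\ge3$.*

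Let $\tilde c_b$ be defined like $c_b$, with the moment rectangle of $P(1,b)$ replaced by the trapezoid with vertices $(0,0)$, $(b+\frac12,0)$, $(b-\frac12,1)$, $(0,1)$.

**Theorem 1.3.** *For real $b\ge\frac52$, Theorem 1.1 holds for $\tilde c_b$, with $n\in\frac12+\mathbb Z$ and with the terms $g_{n,j}$ omitted.*

**Corollary 1.4.** *Let $K\ge5$ be odd. For all $a\ge1$, the infimum of those $\lambda$ for which $E(1,a)$ symplectically embeds into $E(\lambda,K\lambda)$ is*
$$\max\Big\{1,\ \sqrt{\frac aK},\ \max_{k=0,\dots,\lfloor\sqrt K\rfloor}\frac{\min(a,K+2k+1)}{K+k},\ \frac{(K+1)\min(a,K+4)}{K(K+3)}\Big\}.$$

The case of even $K\ge4$ was solved in [CFS].

### 1.3. Interpretation

For $n=3,\dots,7$ the numbers $n-\varepsilon_n$ are approximately
$$2.2501,\quad3.3812,\quad4.4528,\quad5.4818,\quad6.525,$$
and $\varepsilon_n\sim n^{-1/2}$. Thus Theorem 1.2 contains the main theorem of [CFS] and the computation of $c_{13/2}$ in [BPT]. It also shows that the conjecture fails at $b=\frac52,\frac72,\frac92,\frac{11}2$.

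As $b$ increases from $n-1$, the formula $c_b=f_b$ persists until one of the steps $h_{n,r}$ rises above the volume constraint. For example, $c_{9/2}(\frac{61}5)=\frac{85}{73}$ comes from $h_{5,5}$. These steps complete the description at least until $b=n-\delta_n$. The order $1/n$ of $\delta_n$ cannot be improved, since Usher's infinite staircase occurs at $\sqrt{n^2-1}\approx n-\frac1{2n}$.

### 1.4. Method

We begin with essentially the same Cremona moves as [CFS], but we do not run the reduction to its end. We read these moves as the choice of a new ruling. With respect to this ruling, a weighted form of the error estimate of [MS, §5.1] bounds the degree of an obstructive class from above. Counting its multiplicities bounds the degree from below. Outside $R_n$, these bounds leave only known classes.

The classes behind $g_{n,j}$ are those of the equal ball packing problem, which Buse and Pinsonnault [BP] solved for both ruled surfaces. Their work covers the integer values of $a$. The class behind $h_{n,2n-1}$ is one of Usher's.

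### 1.5. Outlook

We do not determine $c_b(a)$ inside the rectangles $R_n$ or for $1<b<2$, and we do not treat $K=3$.

## 2. Methods of proof

### 2.1. Translation to a ball packing problem

For $u/v$ rational, the weight sequence $W(u,v)=W(v,u)$ is defined by $W(u,0)=\emptyset$ and $W(u,v)=(v,W(u-v,v))$ for $u\ge v$. Let $u\ge v$. The entries are at most $v$, their squares sum to $uv$, and any two of them have sum at most $u$. The first $j$ entries have sum at least $\min(jv,u)$, with equality for $j\le\lfloor u/v\rfloor+1$. We append zeros to vectors as needed.

Consider blow-ups of the trivial ($\pi=0$) and the twisted ($\pi=1$) $S^2$-bundle over $S^2$. We write classes as $(X,Y;\mathbf x)_\pi$, with
$$(X,Y;\mathbf x)\cdot(X',Y';\mathbf x')=XY'+YX'-\langle\mathbf x,\mathbf x'\rangle .$$
For $\pi=0$ this is the usual basis. For $\pi=1$ we mean the class $(X+\frac Y2;X-\frac Y2,\mathbf x)$ in the usual basis of a blow-up of $\mathbb CP^2$.

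An exceptional class $E=(d,e;\mathbf m)$ satisfies
$$\sum m_i=2d+2e-1,\qquad\sum m_i^2=2de+1 .\tag{2.1}$$
We call $e$ its *degree*. The exceptional classes of degree $0$ pair with $(X,Y;\mathbf x)$ to give the numbers $x_i$ and $Y-x_i$. All others satisfy $0\le m_i\le e$, by positivity of intersection. Those of degree $1$ are called *sections*. They are the classes $(d,1;\mathbf m)$ with $2d\equiv\pi \pmod 2$ and with $\mathbf m$ consisting of $2d+1$ ones and any number of zeros.

Call $\omega$ *good* if $\omega^2\ge0$ and $\omega\cdot E\ge0$ for all exceptional classes $E$. We use the following known facts.

**(A)** [M, FM, CG], based on [MP, LL]. For rational $a$ we have $\lambda\ge c_b(a)$ if and only if $(\lambda b,\lambda;W(a,1))_0$ is good. The same holds for $\tilde c_b$ with $\pi=1$. For the target $E(\lambda,K\lambda)$, the vector to be tested is $(K\lambda;(K-1)\lambda,\lambda^{\times(K-1)},W(a,1))$. If disjoint ellipsoids $E(u_i,v_i)$ embed into $P(X,Y)$ after arbitrarily small shrinking, then $(X,Y;W(u_1,v_1),W(u_2,v_2),\dots)_0$ is good.

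**(B)** [LL]; see [CFS, Prop. 2.2]. A vector $(\mu;a_1,a_2,\dots)$ with non-negative entries and non-negative square is good if it is *reduced*, that is, if any three of the $a_i$ have sum at most $\mu$.

We call $E$ *obstructive* at $a$ if $\mu_b(E)(a)>\sqrt{a/2b}$.

### 2.2. Reduction

To *flip* the entry $x_i$ is to pass from $(X,Y;\dots,x_i,\dots)_\pi$ to
$$(X+\tfrac Y2-x_i,\ Y;\ \dots,Y-x_i,\dots)_{1-\pi}.$$
This is the change of basis given by an elementary transformation. For $\pi=0$ we may also *swap* $X$ and $Y$. Both operations preserve the intersection product, exceptional classes and goodness. Flips also preserve degrees.

**Lemma 2.1.** *Let $\omega=(X,Y;\mathbf x)_\pi$ with $\omega^2\ge0$ and $0\le x_i\le\frac Y2$. Then $\omega$ is good in each of the following cases.*

(a) *$X\ge Y$.*

(b) *$\pi=1$, $X\ge\frac Y2$, and any three entries have sum at most $X+\frac Y2$.*

(c) *$\pi=0$, and any two entries have sum at most $X$.*

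*Proof.* In case (b) the vector is reduced. In case (c), order the entries and flip $x_1$. This gives the reduced vector $(X+Y-x_1;X-x_1,Y-x_1,x_2,\dots)$. Case (a) is contained in the other two. ∎

### 2.3. The error estimate

**Lemma 2.2.** *Let $\omega=(A,1;\mathbf x)_\pi$ with $\Delta:=\omega^2\ge0$, and let $E=(d,e;\mathbf m)$ be exceptional with $e\ge1$.*

(i) *$2e\;\omega\cdot E=|\mathbf m-e\mathbf x|^2+e^2\Delta-1$.*

(ii) *At most $2e+1$ multiplicities satisfy $0<m_i<e$.*

(iii) *If $\omega\cdot E<0$, then every vector $\mathbf u$ with $u_i\le1-2x_i$ satisfies*
$$e\big(2A-2+\langle\mathbf u,\mathbf x\rangle\big)+1<|\mathbf u| .$$

*Proof.* Part (i) follows from (2.1) and $2A=|\mathbf x|^2+\Delta$. Also by (2.1),
$$\sum m_i(e-m_i)=(2e+1)(e-1),$$
which gives (ii). For (iii) put $\boldsymbol\epsilon=\mathbf m-e\mathbf x$, so that $|\boldsymbol\epsilon|^2<1-e^2\Delta$. Since $m_i\ge0$ and $u_i+2x_i\le1$,
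$$2e^2-e-1\ \ge\ \sum m_i\big(e(u_i+2x_i)-m_i\big)\ =\ e^2\big(|\mathbf x|^2+\langle\mathbf u,\mathbf x\rangle\big)+e\langle\mathbf u,\boldsymbol\epsilon\rangle-|\boldsymbol\epsilon|^2 .$$
The right side exceeds $e^2(2A+\langle\mathbf u,\mathbf x\rangle)-e|\mathbf u|-1$. ∎

If $\omega\cdot E<0$, then the *error* $|\mathbf m-e\mathbf x|^2$ is less than $1$. Two equal entries with different multiplicities contribute at least $\frac12$ to it, and at least $2$ if the multiplicities differ by more than one. This gives the *block rule* of [MS, Lemma 2.1.7]: on a block of equal entries the multiplicities agree up to one exception, the exception differs by $1$, and at most one block has an exception.

## 3. Two families of exceptional classes, and their constraints

From now on we treat both targets together. Thus $2n\equiv\pi\pmod2$ and $N=2n+2$, and $c_b$ stands for $\tilde c_b$ if $\pi=1$. We also use the sections $E_n$ for half-integers $n$.

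Let $\Phi$ be the operation of flipping the first $N$ entries and then swapping:
$$\Phi(X,Y;\mathbf x)_\pi=\Big(Y,\ X+(n+1)Y-\sum_{i\le N}x_i;\ Y-x_1,\dots,Y-x_N,\ x_{N+1},\dots\Big)_0 .$$

With $d,e$ as in the definition of $h_{n,r}$, put
$$H_{n,r}=\big(d,e;(e-1)^{\times N},1^{\times r}\big).$$
Then $\Phi H_{n,r}=(e,1;1^{\times(N+r)})$ is a section, so $H_{n,r}$ is exceptional.

For $N$ even and $j\ge1$, let $B_{n,j}=(d_j,d_{j-1};\mathbf m)$, where $\mathbf m$ is the decreasing list of $N$ integers with sum $\Sigma_j$ that differ by at most one. Then
$$B_{n,1}=E_0,\qquad B_{n,2}=E_n,\qquad B_{n,3}=F_{n-1},$$
and $\Phi B_{n,j}=B_{n,j-1}$ up to order. Hence $B_{n,j}$ is exceptional, and its multiplicities have the form $(m\pm1,m^{\times(N-1)})$ up to order. For any exceptional class with multiplicities of this form, (2.1) gives
$$(2d+2e-1)^2=2Nde+1 .\tag{3.1}$$

On $[N-1,N+1]$ we have $\mu_b(H_{n,r})\ge h_{n,r}$ and $\mu_b(B_{n,j})=g_{n,j}$. Moreover $\mu_b(E_0)=1$ and $\mu_b(E_n)(a)\ge\min(a,2n+1)/(n+b)$. This proves the lower bounds in Theorems 1.1 and 1.3.

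**Lemma 3.1.** *A class with exactly $N$ non-zero multiplicities that is obstructive somewhere on $[N-1,N+1]$ is obstructive at $N$. If $r\ge1$ and $h_{n,r}$ exceeds the volume constraint somewhere, then it does so at $N+\frac1r$.*

*Proof.* By Lemma 2.2(i), a class is not obstructive at $a$ if it has more non-zero multiplicities than $W(a,1)$ has entries. So the first class is not obstructive at $N-1$. Its constraint is affine on $[N-1,N]$ and constant afterwards, while the volume constraint is concave and increasing. This proves the first claim.

Likewise $H_{n,r}$ is not obstructive at $N$. The function $h_{n,r}$ is linear up to $N$, affine on $[N,N+\frac1r]$ and constant afterwards, which proves the second claim. ∎

## 4. First applications of the reduction method

### 4.1. The interval $[1,2n+3]$ for $n\le b<n+1$

By continuity we may take $b$ rational. The function $c_b$ is non-decreasing and $c_b(a)/a$ is non-increasing [MS, Lemma 1.1.1]. It therefore suffices to prove the upper bound at two points.

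At $a=n+b$ take $\lambda=1$. Flipping $2n$ entries $1$ gives $(b-n,1;W(b-n,1))_0$.

At $a=N+z$, where $z=\frac{n+1-b}{n+b}\le\frac1{2n}$, take $\lambda=1+z=\frac{2n+1}{n+b}$. Applying $\Phi$ gives $(1+z,z;z^{\times N},W(1,z))_0$. Flipping $N+2n$ entries $z$ then gives $(1-2nz,z;W(1-2nz,z))_0$.

Both resulting vectors are good because $E(u,v)\subset P(u,v)$. This proves part (i) of Theorems 1.1 and 1.3. ∎

### 4.2. Organization of the proof of part (ii)

Let $k=n-b>0$. We have $N\ge8$. By continuity we may assume that $a$ is rational and that $w:=|a-N|$ lies in $(0,1)$. Let $Y$ be the claimed value of $c_b(a)$, and put
$$\omega=(bY,Y;W(a,1))_\pi .$$
Then $\omega^2\ge0$, and we must show that $\omega$ is good. Put
$$z=Y-1>0,\qquad\alpha=\omega\cdot E_n\ge0,\qquad\varphi=(n+1+b)Y-\min(a,N).$$
Then
$$\Phi\omega=\begin{cases}\big(Y,\varphi;\ z^{\times N},W(1,w)\big)_0&\text{with }\varphi=\alpha+z,\quad\text{if }a>N,\\[2pt]\big(Y,\varphi;\ z^{\times(N-1)},z+w,W(1-w,w)\big)_0&\text{with }\varphi=\alpha+z+w,\quad\text{if }a<N.\end{cases}$$
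If $a>N$, then $\varphi-w=\omega\cdot E_{n+1}\ge0$. So in both cases all entries lie in $[0,\varphi]$. We also record that
$$(1+k)Y=(N-1)z-\alpha .\tag{4.1}$$

For $a>N$ we have
$$\omega\cdot H_{n,r}=Y+\tfrac{N+r-1}2\,\varphi-Nz-\big(\text{sum of the first $r$ entries of }W(1,w)\big).\tag{4.2}$$
This number is non-negative for *all* $r$. Indeed, let $\ell=\lfloor1/w\rfloor$. For $r\le\min(\ell+1,N-3)$ this holds by the choice of $Y$. For $N-1\le r\le\ell+1$ the number is at least $(N-1)\alpha$. For $r\ge\ell+2$ it is at least $\omega\cdot H_{n,r-2}$, because the two additional entries have sum at most $w\le\varphi$.

### 4.3. Two easy cases

**Lemma 4.1.** *If $z\ge\frac12$ or $z\le\frac\varphi2$, then $\omega$ is good.*

*Proof.* Let $z\ge\frac12$ (compare [CFS, Prop. 3.5]). Then $\omega/Y=(b,1;\mathbf x)$ has entries in $[0,\frac23]$. If some class were negative on it, Lemma 2.2(iii) with $\mathbf u=-\frac12\mathbf x$ would give $e(b-2)+1<\sqrt{b/2}$. This is impossible for $b\ge2$.

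Now let $z<\frac12$ and $z\le\frac\varphi2$.

*Case $a>N$.* If $w\le\frac\varphi2$, Lemma 2.1(c) applies to $\Phi\omega$. Otherwise flip the entries of $\Phi\omega$ that exceed $\frac\varphi2$. Their sum is at most $1$. If there are at least two of them, the first coordinate becomes at least $\varphi$, and Lemma 2.1(a) applies. If there is only one, we obtain
$$\big(z+(1-w)+\tfrac\varphi2,\ \varphi;\ z^{\times N},\varphi-w,W(w,1-w)\big)_1 .$$
Among any three entries, one is at most $\max(z,1-w)$, so Lemma 2.1(b) applies.

*Case $a<N$.* Flipping the first $N-1$ entries of $\omega$ gives, in the basis of $\mathbb CP^2$,
$$\big(1+z+\alpha;\ \alpha,z^{\times(N-1)},W(1,1-w)\big).\tag{4.3}$$
Since $2z\le1$ and $z\le\alpha+w$, only three entries of $W(1,1-w)$ can violate reducedness. Their sum is at most $1$ if $w\ge\frac12$, and at most $1+w$ otherwise. So we may assume $z+\alpha<w<\frac12$, and then $w>\frac\varphi2$. Now at least two entries of $\Phi\omega$ exceed $\frac\varphi2$, and the sum of all such entries is at most $Y$. Flip them and apply Lemma 2.1(a). ∎

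## 5. The intervals $[2n+1,2n+3]$

We may now assume $\frac\varphi2<z<\frac12$, so that $\varphi<1$. Put
$$x=\frac z\varphi\in(\tfrac12,1],\qquad\xi=1-x,\qquad s=\frac\alpha\varphi,\qquad y=\frac w\varphi,\qquad t=1-y .$$
If $a>N$, put $T=1/\varphi>1$; in this case $s=\xi$. If $a<N$, put $T=(1-w)/\varphi$; in this case $s=\xi-y$, so $y\le\xi<\frac12$. In both cases
$$\varphi^{-1}\Phi\omega=\big(A,1;\ x^{\times(N-1)},1-s,W(T,y)\big)_0,\qquad A=T+1-s .\tag{5.1}$$
In this section, degrees and sections refer to this basis. Classes of degree $0$ are non-negative on (5.1).

We call $W(T,y)$ the *tail*. With $\tau=T/y$ and $\ell=\lfloor\tau\rfloor$, it equals $(y^{\times\ell},W(y,y'))$, where $y'=T-\ell y$.

### 5.1. Inequalities

Let $\Delta\ge0$ be the square of (5.1). Then, using (4.1) for the second identity,
$$T(2-y)=(N-1)x^2-1+s^2+\Delta,\qquad(1+k)A=(N-1)x-s .\tag{5.2}$$
For $a>N$ this gives
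$$\tau\ \ge\ \tau(1-t^2)=T(1+t)\ \ge\ x(Nx-2),\qquad(1+k)A=Nx-1 .\tag{5.3}$$
Write $\delta=\delta_n$, and define
$$S=(N-1)x\xi+s(1-s)+Tt,\qquad x_0=\frac1{1+\delta},\qquad\sigma(v)=(N-1)v-x_0(Nv-1).$$
The function $\sigma$ is increasing, and $\sigma(x_0)=Nx_0(1-x_0)$. For $N\ge9$ we have $x_0=\frac N{N+6}$. For $N=8$ we have $x_0<0.572$ and $\sigma(v)\ge2.424v+0.572$.

The hypothesis $(a,b)\notin R_n$ is used only through the next lemma.

**Lemma 5.1.** *Let $a>N$ and $\bar x=\max(x,x_0)$. Then*
$$\xi+t\ge\delta x,\qquad T\le x_0(N\bar x-1)-\bar x,\qquad S\ge\sigma(\bar x).$$

*Proof.* Since $(a,b)\notin R_n$, either $k\ge\delta$ or $\tau=1/w\le x_0(Nx_0-2)$. In the first case, the bound on $T$ follows from $A\le x_0(Nx-1)$. In the second case it follows from $T\le\tau$, and (5.3) shows that $x\le x_0$.

If $x\le x_0$, then $\xi\ge\delta x_0\ge\delta x$ and $S\ge Nx\xi\ge\sigma(x_0)$. If $x>x_0$, then $k\ge\delta$. By (5.3),
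$$A(1+t)\ge x(Nx-1)=(1+k)xA,$$
so $\xi+t\ge kx$. Finally, $S=(N-1)x-A+\Delta\ge\sigma(x)$. ∎

### 5.2. Classes without tail, and sections

**Lemma 5.2.** *If the multiplicities of $E$ vanish on the tail, then $\omega\cdot E\ge0$.*

*Proof.* Let $N$ be odd, so $N\ge9$. Flip the first $N$ entries of (5.1) and delete the tail. We get $(A',1;\xi^{\times(N-1)},s)_1$, and $A'\ge\frac12$ because $\omega\cdot H_{n,0}\ge0$. Moreover,
$$2A'\ge(N-1)\xi^2+s^2+Ty\ge N\xi^2 .$$
For $a<N$ the last step uses $T>1-y\ge y+2s$. Hence $A'+\frac12\ge\sqrt{2A'}\ge3\xi$, and Lemma 2.1(b) applies.

Let $N$ be even, and suppose $\omega\cdot E<0$. Write $E=(d,e;\mathbf m)$ in the original basis. We may assume that $\mathbf m$ is decreasing and, since $b\ge1$, that $d\ge e$. The vector $(bY,Y;1^{\times(N-1)})$ is good, since it flips to the reduced vector (4.3) with $w=1$. So $m_N\ge1$, and by Lemma 3.1 the class $E$ is obstructive at $N$.

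Since $\sum m_i$ is odd, the block rule shows that $\mathbf m=(m\pm1,m^{\times(N-1)})$ up to order. Equation (3.1) becomes
$$d^2+e^2-(n-1)de-d-e=0 .$$
If $d\ge e\ge1$, the second root $d'=(n-1)e+1-d=(e^2-e)/d$ is an integer in $[0,e)$, and $(e,d')$ is again a solution. This descent ends at $(1,0)$. Hence $E=B_{n,j}$ for some $j$, and $j\ge3$ because $m_N\ge1$. This contradicts the choice of $Y$. ∎

**Lemma 5.3.** *Every section $E$ satisfies $\omega\cdot E\ge0$.*

*Proof.* Flip all entries of (5.1) that exceed $\frac12$, and let $A'$ be the new first coordinate. Adding two points to a section now does not decrease its pairing with this vector. So the minimum is attained by a section $E$ with at most one non-zero multiplicity, placed at a largest entry.

If $a<N$, then $\xi$ is a largest entry and Lemma 5.2 applies. Let $a>N$. If $E$ vanishes on the first $N$ entries, then its multiplicities there equal $1$ in the basis (5.1). Hence $\omega\cdot E\ge\omega\cdot H_{n,r}\ge0$ for some $r$.

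Otherwise $\xi$ is a largest entry and the pairing is $A'-\xi$. If $y\le\frac12$, Lemma 5.2 applies. If $y>\frac12$, then $\xi\ge t$, and Lemma 5.1 gives $\xi\ge\frac\delta{2+\delta}\ge\frac2N$. Therefore $2A'\ge N\xi^2\ge2\xi$. ∎

### 5.3. Classes of higher degree

Suppose that $\omega\cdot E<0$. We may assume that the multiplicities of $E$ are decreasing in the original basis. By §5.2, $E$ has degree $e\ge2$, and its vector $\boldsymbol\nu$ of multiplicities on the tail is non-zero.

Apply Lemma 2.2(iii) to (5.1), with $u_i=1-2x_i$ on the first $N$ entries and $u_i=\frac{1-2y}y\,x_i$ on the tail. This gives
$$e(S+\Delta-2)+1<R,\tag{5.4}$$
where
$$R^2=(N-1)(2x-1)^2+(1-2s)^2+\tau(1-2y)^2=N+\tau-4S .$$

Now flip the first $N$ entries. The *first block* consists of the first $N'$ entries, which all equal $\xi$. Here $N'=N$ if $a>N$ and $N'=N-1$ if $a<N$. The *second block* consists of the first $\ell$ entries $y$ of the tail, which we flip to $t$ if $y>\frac12$.

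All entries of the two blocks are at most $\frac12$. Since the error is less than $1$, their multiplicities are less than $e$. By Lemma 2.2(ii),
$$\text{the two blocks carry at most $2e+1$ non-zero multiplicities.}\tag{5.5}$$

We shall also use that the tail contributes to the error at least
$$L(1-2ey)+e^2Ty,\qquad\text{where }L=\textstyle\sum\nu_i\ge1 .$$
If $ey\le\frac12$ or $L=1$, this is at least $1+ey(eT-2)$. Consequently,
$$eT\ge2\quad\Longrightarrow\quad ey>\tfrac12\ \text{ and }\ L\ge2 .\tag{5.6}$$
In particular, if $y\le\frac12$ and $eT\ge2$, then the second block has at most one zero multiplicity. Otherwise the block rule would force $\boldsymbol\nu=(1,0,\dots,0)$.

By the block rule, one of the following two cases occurs.

**Case 1. The first block has at most one non-zero multiplicity.**

Then $e\xi<1/\sqrt{N'}$. This is clear if all these multiplicities vanish. Otherwise $(1-e\xi)^2+(N'-1)e^2\xi^2<1$, so that $e\xi<2/N'$.

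If $a<N$, it follows that $ey<\frac12$ and $x>\frac34$. Then $T>1$ by (5.2), contradicting (5.6). So $a>N$.

*Claim. The second block has at most one zero multiplicity.*

For $y\le\frac12$ this was shown above. Let $y>\frac12$ and suppose that the claim fails. By the block rule, the two blocks together carry at most one non-zero multiplicity. Delete all entries of the two blocks but one, keeping the entry with non-zero multiplicity if there is one. Flip the kept entry if this is needed to make $\pi=0$. We obtain a vector
$$(A'',1;\zeta,W(y,y'))_0,\qquad0\le\zeta\le1,$$
which is negative on $E$.

By Lemma 5.3 we have $A''\ge\zeta$ and $A''\ge y'$. The rectangle $[0,1]\times[0,A'']$ therefore contains the triangle with legs $y,y'$ at one corner and the triangle with legs $\zeta,\zeta$ at the opposite corner. They lie on opposite sides of a diagonal. By (A) the vector is good. This contradiction proves the claim.

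By the claim and (5.5), $\ell\le2e+2$, and so $\tau<2e+3$. By Lemma 5.1, $S\ge\sigma\big(1-\frac1{2\sqrt N}\big)$. This number exceeds $2.56$, $2.76$, $2.94$ for $N=8,9,10$, and it is at least $3$ for $N\ge11$. With $\gamma=S-2$, inequality (5.4) implies
$$(e\gamma+1)^2+4\gamma<N+2e-5 .\tag{5.7}$$

- For $N=9$ and $N=10$, the above bounds on $\gamma$ contradict (5.7) for every $e\ge2$.
- For $N\ge11$, (5.7) gives $N\ge e^2+11$. Hence $N-\sqrt N\ge e^2-e+9>2e+5$. But (5.3) gives $2e+3>\tau\ge N-2-2N\xi>N-2-\sqrt N$, a contradiction.
- For $N=8$, $e=2$ and $\ell\le5$, inequality (5.4) gives $2.12^2<8+6-4\cdot2.56$, which is false.
- In the remaining cases with $N=8$ we have $\xi<\frac18$. This is clear for $e\ge3$. For $e=2$ and $\ell=6$, the second block has an exception, so $32\xi^2<\frac12$. Thus $\gamma>0.69$, which contradicts (5.7) for every $e$.

**Case 2. The first block has at most one zero multiplicity.**

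By (5.5), $2e+1\ge N'-1$, and so $e\ge3$.

*Case 2.a: $y\le\frac12$.* We first check that the second block has at most one zero multiplicity. This is trivial for $\ell\le2$. For $\ell\ge3$ we have $T>\frac34$, so that $eT\ge2$ and (5.6) applies.

By the block rule, the two blocks together have at most one zero multiplicity. Thus $N+\ell-2\le2e+1$, and $N+\tau<2e+4$. We show below that
$$S\ge2\quad\text{and}\quad S+\Delta\ge\tfrac73 .\tag{5.8}$$
Then (5.4) gives $(\frac e3+1)^2<2e-4$, that is, $(\frac e3-2)^2+1<0$, which is absurd.

Since $t\ge\frac13(2-y)$, (5.2) gives
$$S\ge(N-1)\big(x-\tfrac23x^2\big)-\tfrac13\ge\tfrac{N-2}3 .$$
This proves (5.8) for $N\ge9$.

Let $N=8$ and $a>N$. If $x\le\frac78$, then $S\ge8x\xi+\frac13x(8x-2)\ge\frac73$. Otherwise $S\ge\sigma(\frac78)>\frac73$.

Let $N=8$ and $a<N$. Then $k\le1$, so (5.2) gives $T\ge\frac72x-1+\frac s2$. Since $t\ge x$, we obtain
$$S\ge6x-\tfrac72x^2,\qquad\Delta\ge\tfrac52x-\tfrac72x^2 .$$
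For $x\ge\frac35$ this gives $S\ge\frac73$. For $x\le\frac35$ it gives $S>2.1$ and $\Delta\ge0.24$. So (5.8) holds.

*Case 2.b: $y>\frac12$.* Now $a>N$ and $e\ge\frac N2-1$. Since $2y-1\le y$,
$$R^2\le N(2x-1)^2+T(2y-1).\tag{5.9}$$
The case $N=8$ is treated in §5.4. Let $N\ge9$. By Lemma 5.1, inequality (5.4) is contradicted once we show that
$$e(\sigma(v)-2)+1\ge\sqrt{Q(v)}\quad\text{for }v\in[x_0,1],$$
where $Q(v)=N(2v-1)^2+x_0(Nv-1)-v$.

For $N\ge13$ we have $\sigma(x_0)=\frac{6N^2}{(N+6)^2}>2.8$ and $Q\le2N$. The inequality follows from $0.4N+0.2>\sqrt{2N}$.

For $9\le N\le12$ we have $e\ge4$. The quadratic $Q$ is positive on $\mathbb R$, so $\sqrt Q$ is convex and it suffices to check the end points. At $v=1$ the left side is at least $5.8$ and the right side is less than $5$. At $v=x_0$ we have:

| $N$ | 9 | 10 | 11 | 12 |
|---|---|---|---|---|
| left side at least | 1.64 | 2.37 | 3.04 | 3.66 |
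| right side at most | 1.55 | 1.82 | 2.07 | 2.31 |

### 5.4. Case 2.b for $N=8$

*Assume first that $x\ge0.635$.* Lemma 5.1 gives
$$T\le3.576x-0.572,\qquad2y-1\le3-3.498x .$$
By (5.4) and (5.9),
$$e(2.424x-1.428)+1<\sqrt{19.5x^2-19.27x+6.29}.\tag{5.10}$$
The right side is convex. At $x=0.635,\ \frac23,\ 1$ it is less than $1.39,\ 1.46,\ 2.56$.

For $e\ge4$, the left side exceeds $1.44$ at $x=0.635$ and $4.9$ at $x=1$. So (5.10) fails.

For $e=3$, (5.5) shows that the first block has multiplicities $(1^{\times7},0)$ up to order. Then $7(1-3\xi)^2+9\xi^2<1$, which gives $x>\frac23$. The left side of (5.10) exceeds $1.56$ at $x=\frac23$ and $3.9$ at $x=1$. So (5.10) fails again.

*Assume now that $\eta:=x-\frac12\le0.135$.* Flip all entries of (5.1) that exceed $\frac12$. Then append small positive entries, on which $E$ has multiplicity $0$, until the square of the vector is $0$. We get $(A',1;\xi^{\times8},\mathbf v)$ with
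$$V:=|\mathbf v|^2=2A'-8\xi^2 .$$

We claim that $V\ge2\eta^2$. The flipped entries of the tail have sum at most $T$. If there are at least two of them, then $A'\ge x-8\eta+1$, and so
$$V\ge1-6\eta-8\eta^2\ge2\eta^2 .$$
If there is only one, then $\ell=1$, and (5.3) gives
$$y'=T-y\ge\frac{1+6\eta}{1+t}-(1-t)\ge4\eta .$$
Hence $V\ge yy'\ge2\eta$, and the claim follows.

Next we choose $\mathbf u'$ with
$$u'_i\le1-2v_i,\qquad|\mathbf u'|\le\tfrac35,\qquad V+\langle\mathbf u',\mathbf v\rangle\ge8\eta^2 .$$
Note that $8\eta^2<0.16$. If some $v_j\ge\frac15$, put $u'_j=1-2v_j$ and let the other components vanish. Then $V+\langle\mathbf u',\mathbf v\rangle\ge v_j(1-v_j)\ge0.16$. If all $v_j<\frac15$, put $\mathbf u'=\min\{3,\frac3{5\sqrt V}\}\,\mathbf v$. Then $V+\langle\mathbf u',\mathbf v\rangle$ equals $4V$ or is at least $0.16$.

Lemma 2.2(iii) with $\mathbf u=((2\eta)^{\times8},\mathbf u')$ now gives
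$$1\le e\big(V+\langle\mathbf u',\mathbf v\rangle-8\eta^2\big)+1<\sqrt{32\eta^2+0.36}<1 .$$
This contradiction completes the proof of Theorems 1.1 and 1.3. ∎

## 6. Proof of Theorem 1.2 and Corollary 1.4

### 6.1. When is $H_{n,r}$ obstructive?

Let $n\ge3$ be an integer or a half-integer, let $k=n-b>0$, and let $1\le r\le2n-1$. Put
$$i=\frac{N-1-r}2,\qquad x_i=1-\frac i{N-1}\in(\tfrac12,1),\qquad\psi_i(p)=\frac{i-1+p}{r+x_i-p}.$$
The function $\psi_i$ is increasing for $p<r+x_i$, and $\varepsilon_n=\max_i\psi_i(\rho_i)$.

**Lemma 6.1.** *We have $\varepsilon_n<1$. If $n$ is an integer, then $\varepsilon_n\ge\delta_n$, and the intervals $(\psi_i(0),\psi_i(\rho_i))$ with $1\le i\le\sqrt{2n}$ cover $(0,\varepsilon_n)$.*

*Proof.* The inequality $\psi_i(\rho_i)<1$ means $3i+2\rho_i<N+x_i$. Since $\rho_i^2\le r(1-i^2/N)$, the Cauchy–Schwarz inequality gives
$$3i+2\rho_i\le\sqrt{9N+4r}\le\sqrt{13N-12},$$
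which is at most $N+\frac12$ for $N\ge11$. For $N=8,9,10$ we have $i\le2$. Here $3+2\rho_1<3+2\sqrt{N-3}<N$, while $6+2\rho_2$ is less than $8.05$, $8.65$, $9.19$ respectively.

For $n=3,4,5,6$ the number $\psi_2(\rho_2)$ exceeds $0.7498$, $0.618$, $0.52$, $0.46$, and hence exceeds $\delta_n$. For $N\ge16$ we use $\rho_2^2>N-9$ and $(N-9)(N+6)^2>(5N-24)^2$. These give
$$\psi_2(\rho_2)>\frac{1+\rho_2}{N-4-\rho_2}>\frac6N=\delta_n .$$

Since $\psi_1(0)=0$, the covering statement follows if $\psi_{i+1}(0)<\psi_i(\rho_i)$ whenever $(i+1)^2\le2n$. In that case $r\ge\max(5,i^2+2)\ge2i+2$, and
$$\rho_i^2>r\,\frac{2i+1}{(i+1)^2}>\frac94 .$$
Therefore
$$\psi_i(\rho_i)>\frac{i+1/2}{r-1/2}>\frac i{r-3/2}>\psi_{i+1}(0).\qquad∎$$

**Lemma 6.2.** *Let $a=N+\frac1r$.*

(i) *$H_{n,r}$ is obstructive at $a$ if and only if $i\le\sqrt{2n}$ and $\psi_i(-\rho_i)<k<\psi_i(\rho_i)$.*

(ii) *If $n$ is an integer, $i\le\sqrt{2n}$ and $\psi_i(0)<k<\psi_i(\rho_i)$, then $h_{n,r}(a)>f_b(a)$.*

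*Proof.* Use the notation of §4.2 with $Y=h_{n,r}(a)$. Then $\omega\cdot H_{n,r}=0$. By (4.2) this means $(N-1)\alpha=i\varphi$, so $z=x_i\varphi$. Equation (4.1) becomes
$$(1+k)(1+x_i\varphi)=(Nx_i-1)\varphi .$$
Either side of the equivalence in (i) implies $\varphi>0$: the left side because then $\omega^2>0$, the right side because then $k<1$.

With $t=1-\frac1{r\varphi}$, the displayed equation reads $k=\psi_i(rt)$. By Lemma 2.2(i),
$$\frac{\omega^2}{\varphi^2}=1-\frac{Ni^2}{(N-1)^2}-rt^2 .$$
The class is obstructive exactly when this number is positive, that is, when $i^2\le N-2$ and $|rt|<\rho_i$. This proves (i).

In (ii) we have $r\ge3$ and $0<rt<\sqrt r$. Thus $\varphi<1$ and $1<Y<2$. Both $\omega\cdot E_n=\alpha$ and $\omega\cdot E_{n+1}=t\varphi$ are positive. For $1\le j<n$ we have $\omega\cdot E_j=\alpha+(n-j)(2-Y)$, and for $j\ge n+1$ the number $\omega\cdot E_j$ increases with $j$. So $Y>\mu_b(E_j)(a)$ for all $j\ge0$.

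It remains to show that no $F_j$ is obstructive at $a$. Otherwise its multiplicities satisfy $|\mathbf m-cW(a,1)|^2<1$ for some $c$. The block rule gives $j\ge n-1$. The first $N$ entries then contribute at least $1-\frac1N$ to the error, and they force $j<c<j+1$. If $j=n-1$, the other entries contribute $c^2/r>\frac1N$. If $j\ge n$, the next entry contributes $(j-c/r)^2>1$. Both are impossible. ∎

### 6.2. Proof of Theorem 1.2

If $n-\varepsilon_n<b<n$, then Lemmas 6.1 and 6.2(ii) give a point $a$ with $c_b(a)>f_b(a)$.

Now let $b\ge2$ lie in none of the intervals $(n-\varepsilon_n,n)$. Since $\varepsilon_n\ge\delta_n$, Theorem 1.1 applies to every $a$. By Lemmas 3.1 and 6.2(i), no term $h_{n,r}$ exceeds the volume constraint. The term $g_{n,3}$ is $\mu_b(F_{n-1})$.

It remains to consider $B_{n,j}$ with $j\ge4$ and $n>b$. By Lemma 3.1 and (3.1), this class can be obstructive on $[N-1,N+1]$ only if
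$$N(d_j-bd_{j-1})^2<2b .$$
Since $2b<N$, it suffices to show that $|d_j-bd_{j-1}|\ge1$. Put $q=n-1\ge2$. Then
$$d_j-bd_{j-1}=(q-b)d_{j-1}-d_{j-2}+1 .$$
If $b\ge q$, this is at most $1-d_2\le-1$. Otherwise $q\ge3$ and $q-b\ge\delta_q\ge\frac1{q-1}$. The sequence $(d_j)$ is increasing, so $d_{j-1}\ge(q-1)d_{j-2}$, and the expression is at least $1$.

Thus $c_b\le f_b$. The reverse inequality always holds. ∎

### 6.3. Proof of Corollary 1.4

Put $b=K/2$. Flipping the $K-1$ entries $\lambda$ in the vector given in (A) produces $(\lambda b,\lambda;W(a,1))_1$, up to zeros. So the function in question is $\tilde c_b$.

In Theorem 1.3 the number $k=n-b$ is now an integer. Hence no rectangle $R_n$ is met. By Lemmas 3.1, 6.1 and 6.2(i), no term $h_{n,r}$ with $r\ge1$ exceeds the volume constraint.

For $H_{n,0}$ we have $e=n+\frac12$ and $d=(n-1)e$. By (2.1), this class is obstructive at $N$ exactly when $(d-be)^2<2b$. Since $d-be=(k-1)e$ and $k\ge1$, this happens only for $k=1$. In that case
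$$h_{n,0}(a)=\frac{(K+1)\min(a,K+4)}{K(K+3)} .$$
Finally, the step $\min(a,K+2k+1)/(K+k)$ of $E_{b+k}$ exceeds the volume constraint somewhere only if $k^2<K$.

Theorem 1.3 therefore gives the claimed upper bound. Each term in the corollary is a lower bound for all $a\ge1$, because $\tilde c_b$ is non-decreasing and $\tilde c_b(a)/a$ is non-increasing. ∎

## References

[BP] O. Buse and M. Pinsonnault, Packing numbers of rational ruled four-manifolds, *J. Symplectic Geom.* 11 (2013).

[BPT] M. Burkhart, P. Panescu and M. Timmons, Symplectic embeddings of four-dimensional ellipsoids into polydiscs, *Involve* 10 (2017).

[CFS] D. Cristofaro-Gardiner, D. Frenkel and F. Schlenk, Symplectic embeddings of four-dimensional ellipsoids into integral polydiscs, *Algebr. Geom. Topol.* 17 (2017); arXiv:1604.06206.

[CG] D. Cristofaro-Gardiner, Symplectic embeddings from concave toric domains into convex ones, *J. Differential Geom.* 112 (2019).

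[FHM+] C. Farley, T. Holm, N. Magill, J. Schroder, M. Weiler, Z. Wang and E. Zabelina, Four-periodic infinite staircases for four-dimensional polydisks, arXiv:2210.15069.

[FM] D. Frenkel and D. Müller, Symplectic embeddings of 4-dimensional ellipsoids into cubes, *J. Symplectic Geom.* 13 (2015).

[JL] A. Jin and A. Lee, The rigid-flexible value for symplectic embeddings of four-dimensional ellipsoids into polydiscs, arXiv:1811.03756.

[LL] T.-J. Li and A.-K. Liu, Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$, *J. Differential Geom.* 58 (2001).

[M] D. McDuff, Symplectic embeddings of 4-dimensional ellipsoids, *J. Topol.* 2 (2009).

[Ma] N. Magill, Quadrilateral mutations and symplectic embeddings, arXiv:2606.12729.

[MP] D. McDuff and L. Polterovich, Symplectic packings and algebraic geometry, *Invent. Math.* 115 (1994).

[MPW] N. Magill, A. R. Pires and M. Weiler, A classification of infinite staircases for Hirzebruch surfaces, *J. Topol.* 18 (2025).

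[MS] D. McDuff and F. Schlenk, The embedding capacity of 4-dimensional symplectic ellipsoids, *Ann. of Math.* 175 (2012).

[U] M. Usher, Infinite staircases in the symplectic embedding problem for four-dimensional ellipsoids into polydisks, *Algebr. Geom. Topol.* 19 (2019).
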